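# Bipartite perfect matching in SPL for every excluded minor and for polylogarithmic genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Kulkarni, Tewari and Vinodchandran proved that perfect matching is in SPL for bipartite graphs given with an embedding of constant genus. We extend this to bipartite graphs excluding any fixed minor, given with a Robertson–Seymour decomposition, and to embedded graphs of polylogarithmic genus. The previous limits were single-crossing minors and logarithmic genus. The main tool is an isolation lemma for bounded treewidth that uses $O(\log n)$ random bits and polynomial weights, and does not look at the graph.

## 1. Introduction

A language is in SPL if its characteristic function is in GapL. Say that *matching is in SPL* for a class of bipartite graphs if existence and uniqueness of a perfect matching can be decided in SPL, and a perfect matching can be found in $\mathrm{FL}^{\mathrm{SPL}}$.

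### Previous results

Datta, Kulkarni, Tewari and Vinodchandran [DKTV] proved that matching is in SPL for bipartite graphs given with an embedding of constant genus, extending the planar case [DKR]. The strongest later results I know are these.

- **Surfaces.** Gupta, Sharma and Tewari [GST] obtain SPL for a given embedding of genus $O(\log n)$. Embeddings with polynomially many non-separating cycles are treated in [CGT]. For constant genus, existence is in NL [DGKT], and Hoza recently proved NL = UL (see [PV]).
- **Excluded minors.** SPL is known when the excluded minor is $K_5$ or $K_{3,3}$ [AGGT], and more generally when it can be drawn with one crossing [DGJMST]. The latter paper asks about arbitrary excluded minors.
- **All bipartite graphs.** Matching is in NC [CGGRT] and in $\mathrm{Mod}_p\mathrm L$ [X]. Both classes contain SPL, and these results do not give membership in SPL. The best oblivious isolation has quasi-polynomial weights [FGT].

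### New results

An *embedded graph* is a graph with a signed rotation system. Its Euler genus is summed over components. We call it *oriented* if all signs are positive.

**Definition.** An *$h$-decomposition* of $G$ is a rooted tree decomposition $(V_z)$ whose adhesion sets (intersections of adjacent bags) have size at most $h$, together with the following data for each node $z$.

1. A set $A_z\subseteq V_z$ of at most $h$ *apices*.
2. An embedded simple graph $\Gamma_z$ of Euler genus at most $h$, with an independent set of auxiliary vertices called *hubs*. At most $h$ hubs are *vortex hubs*. The others are *small* and have degree at most 3.
3. For each vortex hub, with neighbours $x_1,\dots,x_r$ in rotation order, a graph called its *vortex*, with a path decomposition $B_1,\dots,B_r$ such that $x_i\in B_i$ and $|B_i|\le h$. Its vertices other than the $x_i$ lie neither in $\Gamma_z$ nor in another vortex.

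We require that $G[V_z\setminus A_z]$ is a subgraph of the union of $\Gamma_z-\text{hubs}$ and the vortices. For each child $z'$ of $z$, the set $(V_z\cap V_{z'})\setminus A_z$ must lie in one vortex bag or in the neighbourhood of one small hub.

These conditions can be checked in logspace. The graph minor structure theorem [RS], in the form given in [DKMW], says that for every $H$ there is an $h$ such that every $H$-minor-free graph has an $h$-decomposition. To obtain our notation, put a hub in each vortex disc, and at each vertex, edge or facial triangle where a child is attached.

**Theorem 1.** For every fixed $h$, matching is in SPL for bipartite graphs given with an $h$-decomposition.

This covers every proper minor-closed class. The theorem of [DKTV] is the case of one bag with no apices and no vortices.

**Theorem 2.** For every fixed positive integer $\beta$, matching is in SPL for bipartite graphs given with an embedding of Euler genus at most $(\log n)^\beta$.

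**Theorem 3 (oblivious isolation).** Fix $k$. For each $m\ge2$ there is a logspace-computable list of $m^{O(1)}$ functions $u:[m]\to\mathbb Z$, bounded by $m^{O(1)}$, with the following property. Let $T$ be any simple graph of treewidth at most $k$ whose edges have distinct names in $[m]$. Let $U\subseteq V(T)$ be covered by some matching. Then all but a $1/m$ fraction of the list give a unique minimum-weight matching covering $U$.

The decomposition in Theorem 1 is part of the input, as the embedding is in [DKTV] and [GST]. I do not show how to compute it in logspace, whereas [DGJMST] do compute theirs in the single-crossing case. Whether all of bipartite matching is in SPL remains open.

**Outline.** Area weights force the optimal matchings of a single bag into an unknown subgraph of bounded treewidth (Section 4). Theorem 3 breaks the remaining ties. We then glue bags with gadgets that pass on Boolean answers while hiding the weights used to compute them (Section 5).

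## 2. Preliminaries

Logarithms are base 2. GapL contains the coefficients of determinants of univariate polynomial matrices of polynomial degree, and is closed under subtraction and uniform polynomial-length products. SPL is low for GapL. Hence $\mathrm L^{\mathrm{SPL}}=\mathrm{SPL}$, and $\mathrm{FL}^{\mathrm{SPL}}$ is closed under composition [AO, ARZ].

A constant-length tuple of polynomially bounded weight functions, compared lexicographically, can be encoded as one polynomially bounded weight function. We do so without comment.

A list of weight functions *breaks ties* for a cost function $c$ on a graph if either there is no perfect matching, or some member has a unique minimizer among the minimum-cost perfect matchings. The next lemma is the argument of [MVV, ARZ].

**Lemma 4.** Suppose we are given a bipartite multigraph and a polynomial-size list of polynomially bounded integer weight functions.

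(a) If the list breaks ties for a given polynomially bounded integer cost $c$, then the minimum cost of a perfect matching (possibly $\infty$) is computable in $\mathrm{FL}^{\mathrm{SPL}}$.

(b) If it breaks ties for every $c$, then in $\mathrm{FL}^{\mathrm{SPL}}$ we can find a perfect matching, if one exists, and test uniqueness.

*Proof.* (a) We may assume that the sides have equal size and, after shifting, that costs and weights are nonnegative. Let $N$ exceed the weight of every matching under every member $w_i$. Let $D_i(t)$ be the determinant of the biadjacency matrix in which edge $e$ contributes $t^{Nc(e)+w_i(e)}$. Consider the GapL function
$$1-\prod_i\ \prod_{0\le r<N(s+1)}\bigl(1-([t^r]D_i)^2\bigr).$$
If no perfect matching has cost at most $s$, all these coefficients vanish and the value is 0. Otherwise one of them is $\pm1$ and the value is 1. Query all $s$.

(b) An edge lies in all minimum-cost perfect matchings exactly when raising its cost by one raises the optimum. With $c=0$, this tests uniqueness. For search, take $c=w_1,w_2,\dots$ in turn until the edges common to all optima form a perfect matching. This happens because the list breaks ties for $c=0$. ∎

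Orient bipartite edges from left to right, so that a weight function becomes an antisymmetric function $\omega(x,y)=-\omega(y,x)$. For an antisymmetric function on any graph, a subgraph is *balanced* if every cycle in it has total weight zero. Equivalently, $\omega(x,y)=\varphi(y)-\varphi(x)$ on its edges for some *potential* $\varphi$.

**Lemma 5** (cf. [FGT]). In a bipartite graph, let $\mathcal F$ be the set of matchings, of any size, that lexicographically minimize $(w^1,\dots,w^r)$. Let $T$ be their union, and let $U$ be the set of vertices covered by all of them. Then $\mathcal F$ is the set of matchings of $T$ covering $U$, and $T$ is balanced for every $w^i$.

*Proof.* The convex hull of $\mathcal F$ is a face of the matching polytope $\{x\ge0:\sum_{e\ni v}x_e\le1\text{ for all }v\}$. A face is determined by the inequalities tight on it, which gives the first claim. Let $x$ be the average of $\mathcal F$, and let $z$ be the alternating $\pm1$ vector of a cycle of $T$. For small $\varepsilon>0$, both $x\pm\varepsilon z$ lie in the face. Each $w^i$ is constant on the face, so $w^i\cdot z=0$. ∎

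Next come the area weights underlying [DKR, DKTV, GST].

**Lemma 6.** Given an oriented embedded graph of Euler genus $g$, one can compute in logspace a polynomially bounded antisymmetric $\omega$ for which every balanced subgraph has cycle rank at most $g$.

*Proof.* Treat components separately. Compute a spanning tree of the dual in logspace [Re], rooted at a face $f_0$. For each face $f\ne f_0$, take the edge dual to its parent edge, directed along the boundary of $f$. Its weight is the number of faces in the subtree of $f$. Other edges have weight zero. Every face other than $f_0$ then has boundary weight 1.

Let $T$ be balanced. Make it connected and spanning by adding edges that create no cycle. The duals of the edges outside $T$ connect all faces. Otherwise, summing the face boundaries in a component avoiding $f_0$ would give a circulation supported on $T$ with positive weight, contradicting the existence of a potential.

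Thus, with $V$ vertices, $E$ edges and $F$ faces, $|E(T)|\le E-F+1$. The cycle rank is at most $E-F-V+2=g$. ∎

As in [DKTV], we remove non-orientability with a 2-lift. Replace $v$ by $(v,+)$ and $(v,-)$, with opposite rotations. Replace an edge $uv$ of sign $s$ by the two edges $(u,\pm)(v,\pm s)$. The result is oriented, and its Euler genus at most doubles.

A bipartite graph has a perfect matching exactly when any given 2-lift does. Indeed, perfect matchings lift. Conversely, a perfect matching of the lift projects to a 2-regular bipartite multigraph, whose alternate edges can be selected in logspace.

## 3. Proof of Theorem 3

The weights are built one digit at a time, with constantly many new random bits per digit. Geometrically decreasing digits are also used in Hoza's isolation of paths (see [PV]), which relies on a known layering. Here the structure is unknown. Each digit will come from a chain of sketches whose seeds were drawn at exponentially increasing times in the past. Chains of shrinking sketches appear in [KMN], and the use of lags was suggested by the tree codes of [CHS].

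### 3.1 Sketches

We use CountSketch [CCF] with its standard second-moment analysis [NN]. Index coordinates by $\mathbb F_{2^{2t}}$. Let $\xi(a)\in\{\pm1\}$ be given by the first bit of the value at $a$ of a random polynomial of degree at most 3. Let $\pi(a)$ be the first $t$ bits of the value of an independent random polynomial of degree at most 1. Define
$$C:\mathbb R^{2^{2t}}\to\mathbb R^{2^t},\qquad Ce_a=\xi(a)e_{\pi(a)}.$$
This uses $12t$ random bits, and $C$ never increases the $\ell_1$ norm.

Write $\|\cdot\|$ for the Euclidean norm. Call $C$ *$\varepsilon$-accurate* on a subspace if $\bigl|\|Cz\|^2-\|z\|^2\bigr|\le\varepsilon\|z\|^2$ throughout it. For a fixed subspace of dimension $r$,
$$\Pr[C\text{ is not }\varepsilon\text{-accurate}]\le \frac{2r^2}{\varepsilon^2 2^t}.\tag{1}$$
Indeed, $\xi$ is 4-wise independent and $\pi$ is pairwise independent, so for unit vectors $y,z$,
$$\mathbb E\bigl(\langle Cy,Cz\rangle-\langle y,z\rangle\bigr)^2=2^{-t}\sum_{a\ne b}(y_a^2z_b^2+y_az_by_bz_a)\le2^{1-t}.$$
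Sum this over pairs from an orthonormal basis and apply Markov's inequality to the squared Frobenius norm of the error.

### 3.2 Subproblems

This subsection is used only in the analysis. Discard isolated vertices of $T$. By Bodlaender [B], $T$ has a rooted binary tree decomposition of width at most $3k+2$ and depth $O(\log m)$. Add an empty root bag, and assign each edge to one bag containing its ends.

For a node $v$ and a subset $S$ of its bag, let $\mathcal M(v,S)$ consist of the matchings that

- use only edges assigned to the subtree of $v$;
- cover exactly $S$ within the bag of $v$;
- cover every vertex of $U$ that occurs in the subtree but not in that bag.

At the root this is the family we want to isolate.

The *type* of a member records its edges assigned to $v$ and, for each child $v'$, the set $S'$ such that its restriction lies in $\mathcal M(v',S')$. Replacing that restriction by another member of $\mathcal M(v',S')$ preserves membership in $\mathcal M(v,S)$. Hence minimizers restrict to minimizers.

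Let $q=q(k)\ge2$ bound the number of types, of sets $S$, and of assigned edges at any node.

### 3.3 The weights

Put $t_\ell=2^\ell t_0$, $D_\ell=2^{t_\ell}$ and $\varepsilon_\ell=2^{-\ell-2}$. Choose the constant $t_0$ so large that
$$(t_\ell+1)\,\frac{18q^2\,2^{t_\ell/2}}{\varepsilon_\ell^2\,2^{t_\ell}}\le2^{-t_\ell/4}\quad\text{for all }\ell\ge0,\qquad \sum_{\ell\ge0}2^{-t_\ell/8}\le\frac15.\tag{2}$$
Let $\Lambda$ be least with $D_\Lambda\ge m$, and regard $\mathbb R^m$ as a coordinate subspace of $\mathbb R^{D_\Lambda}$. Put $R=q^2$ and $K=32RD_0$. The number of digits, $\tau=O(\log m)$, is fixed below.

The seed consists of independent uniform symbols
$$y_i\in\{0,1\}^{12}\quad(-t_\Lambda<i\le\tau),\qquad a_j\in\{0,\dots,R-1\}^{D_0}\quad(1\le j\le\tau).$$
For $\ell<\Lambda$, let $C_{j,\ell}:\mathbb R^{D_{\ell+1}}\to\mathbb R^{D_\ell}$ be the sketch specified by the $y_i$ with $j-2t_\ell<i\le j-t_\ell$. Set
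$$P_{j,\ell}=C_{j,\ell}\cdots C_{j,\Lambda-1},\qquad P_{j,\Lambda}=I.$$
Thus $P_{j,\ell}$ depends only on symbols of index at most $j-t_\ell$. The weight function is the linear form
$$u(z)=\sum_{j=1}^{\tau}K^{\tau-j}\langle a_j,P_{j,0}z\rangle .$$

There are polynomially many seeds, and edge weights are integers of absolute value at most $RK^\tau=m^{O(1)}$. To evaluate one term on an edge, follow one signed coordinate through the sketches. This needs only arithmetic in fields of polynomial size, so $u$ is logspace computable.

### 3.4 Analysis

The *history* $\mathcal H_j$ consists of all symbols of index at most $j$. A node $v$ is *settled at time* $j\ge1$ if every nonempty $\mathcal M(v',S)$, for $v'$ in the subtree of $v$, has a member that is its unique minimizer for every continuation of $\mathcal H_j$. At times $j\le0$, declare all nodes unsettled. Settled nodes stay settled. Define
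$$\Psi_j=\sum_{v\text{ unsettled at time }j}2^{\operatorname{depth}(v)},\qquad \psi_j=\mathbb E\Psi_j .$$
Call $2^{\operatorname{depth}(v)}$ the *mass* of $v$. Note that $\Psi_0\le m^{O(1)}$.

Suppose $v$ is unsettled at time $i$, and its subtree has $r$ unsettled nodes. Let $Z_i(v)$ be spanned by the edges assigned to these nodes and the fixed minimizers at their settled children. This space is determined by $\mathcal H_i$ and has dimension at most $3qr$. By induction up the tree, it contains all minimizers at these $r$ nodes, for every continuation.

Fix $1\le j\le\tau$. The *frontier* consists of the nodes unsettled at time $j-1$ whose children are all settled at that time. Every unsettled node is a frontier node or an ancestor of one. So the frontier has mass at least $\Psi_{j-1}/2$.

For $\ell<\Lambda$, put $i=j-2t_\ell$. A node $v$ unsettled at time $i$ is

- *$\ell$-crowded* if its subtree has more than $2^{t_\ell/4}$ unsettled nodes at time $i$;
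- *$\ell$-distorted* if it is not $\ell$-crowded and, for some $0\le s\le t_\ell$, the sketch $C_{j+s,\ell}$ is not $\varepsilon_\ell$-accurate on $P_{j+s,\ell+1}Z_i(v)$.

A frontier node is *good* if it is neither, for every $\ell$. All sketches mentioned use symbols of index at most $j$. Thus goodness is determined by $\mathcal H_{j-1}$ and $y_j$.

**Claim A.** The expected mass of frontier nodes that are not good is at most $2\sum_{\ell<\Lambda}2^{-t_\ell/4}\psi_{j-2t_\ell}$.

*Proof.* Frontier nodes have disjoint subtrees, and mass increases with depth. So the $\ell$-crowded frontier nodes have total mass at most $2^{-t_\ell/4}\Psi_i$.

Given $\mathcal H_{i+s}$, the space $P_{j+s,\ell+1}Z_i(v)$ is fixed and $C_{j+s,\ell}$ is fresh. By (1), (2) and a union bound over $s$, a node unsettled at time $i$ is $\ell$-distorted with probability at most $2^{-t_\ell/4}$, given $\mathcal H_i$. All such nodes together therefore have expected mass at most $2^{-t_\ell/4}\psi_i$. ∎

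**Claim B.** Given $\mathcal H_{j-1}$ and $y_j$, a good node $v$ is settled at time $j$ with probability at least $1/2$.

*Proof.* For each type occurring at $v$, form a *candidate* from its assigned edges and the fixed minimizers at the children. There are at most $q$ candidates, and every minimizer at $v$, for every continuation, is one of them. They lie in $Z_i(v)$ for every $i\le j-1$.

Let $z\ne0$ be the difference of two candidates, and put $\gamma=\|z\|/(2\sqrt{D_0})$. Since $v$ is good and $\sum_\ell\varepsilon_\ell\le1/2$, we have $\|P_{j,0}z\|\ge\|z\|/2$. So some coordinate of $P_{j,0}z$ has absolute value at least $\gamma$. Fix all other coordinates of $a_j$. The $R$ possible values of
$$\sum_{i=1}^{j}K^{j-i}\langle a_i,P_{i,0}z\rangle\tag{3}$$
are then at least $\gamma$ apart. Hence (3) has absolute value less than $\gamma/2$ with probability at most $1/R$.

Now consider a later digit $j+s$, where $s\ge1$. Let $\lambda$ be the least $\ell<\Lambda$ with $t_\ell\ge s$, or $\Lambda$ if there is none. Then $t_\lambda\le t_0+2s$, and goodness gives $\|P_{j+s,\lambda}z\|\le2\|z\|$. Whatever the remaining sketches are,
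$$\|P_{j+s,0}z\|_1\le\|P_{j+s,\lambda}z\|_1\le2^{s+1}\sqrt{D_0}\,\|z\|.$$
For every continuation, $K^{j-\tau}u(z)$ therefore differs from (3) by at most
$$\sum_{s\ge1}K^{-s}R\,2^{s+1}\sqrt{D_0}\,\|z\|=\frac{8RD_0}{K-2}\,\gamma<\frac\gamma2 .$$
So, except with probability $1/R$, the sign of $u(z)$ is nonzero and determined by $\mathcal H_j$. There are at most $q^2/2=R/2$ pairs of candidates. If all their signs are determined, $v$ is settled. ∎

The two claims give
$$\psi_j\le\tfrac34\psi_{j-1}+\sum_{\ell<\Lambda}2^{-t_\ell/4}\psi_{j-2t_\ell}.$$
It follows that $\psi_j\le\Psi_0\,2^{-j/16}$. This is trivial for $j\le0$, and the induction step holds because
$$\tfrac34\,2^{1/16}+\sum_\ell2^{-t_\ell/8}<\tfrac45+\tfrac15 .$$
Choose $\tau=O(\log m)$, depending only on $k$ and $m$, so that $\psi_\tau\le1/m$. Then the root is settled with probability at least $1-1/m$. This proves Theorem 3. ∎

## 4. Isolation in one piece

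An *$h$-piece* is a simple bipartite graph $J$ given with the following data: a set $A$ of at most $h$ apices; an embedded simple graph $\Gamma$ of Euler genus at most $h$ with an independent set of hubs; and a graph $J_p$ for each hub $p$. We require
$$J-A\ \subseteq\ (\Gamma-\text{hubs})\cup\bigcup_pJ_p .$$
The vertices of $J_p$ are the neighbours $N(p)$ of $p$ and some vertices *private* to $p$. Each hub is of one of two kinds.

- *Small:* $|N(p)|\le3$, the set $N(p)$ is independent in $J_p$, and each component of $J_p-N(p)$ has at most $h$ vertices.
- *Vortex* (at most $h$ hubs): $N(p)$ is $x_1,\dots,x_r$ in rotation order. The graph $J_p$ comes with a tree decomposition of width at most $h$ containing a path of bags $B_1,\dots,B_r$ with $x_i\in B_i$.

The piece is *oriented* if $\Gamma$ is. Every $h$-piece has a logspace-computable 2-lift that is an oriented $2h$-piece. To construct it, lift $\Gamma$ as in Section 2, put a copy of $J_p$ at each lift of $p$, and lift the apices and their edges arbitrarily.

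For an oriented piece, take $\omega$ on $\Gamma$ from Lemma 6 and transfer it to $J$ as follows. Edges of $J-A$ that lie in $\Gamma$ keep their weights. For a small hub $p$, an edge of $J-A$ directed from $x\in N(p)$ to a private vertex gets weight $\omega(x,p)$. All other edges get weight zero.

**Lemma 7.** Every balanced subgraph $T$ of an oriented $h$-piece has treewidth bounded by a function of $h$.

*Proof.* Deleting $A$ changes the treewidth by at most $h$, so assume $T\subseteq J-A$. Let $\varphi$ be a potential on $T$.

*Step 1: project to $\Gamma$.* For a small hub $p$, consider the components of $T$ induced on its private vertices. Call one *linking* if it has at least two $T$-neighbours in $N(p)$. Let $T'\subseteq\Gamma$ contain all vertices except the vortex hubs, the edges of $T$ that lie in $\Gamma$, and the edges from each small hub to the $T$-neighbours of its linking components.

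On a linking component, $\varphi$ is constant and equals $\varphi(x)+\omega(x,p)$ for each of its neighbours $x$. Two linking components at $p$ share a neighbour, since $|N(p)|\le3$. They therefore have the same potential, which we assign to $p$. Thus $T'$ is balanced. By Lemma 6, some set $X_0$ of at most $h$ vertices meets all its cycles.

*Step 2: add the vortex boundaries.* Let $Y$ be $T'$ together with the path $x_1\cdots x_r$ of each vortex hub. Let $Y^+$ also contain the vortex hubs and their edges. Its genus is at most $h$, since $x_ix_{i+1}$ can be drawn alongside $x_ipx_{i+1}$. Every cycle of $Y-X_0$ contains a neighbour of a vortex hub.

Suppose $Y-X_0$ has a $2s\times2s$ grid minor. Merge its branch sets in $2\times2$ blocks. Each block contains a cycle, and hence a neighbour of a vortex hub. So $Y^+$ has a connected minor consisting of an $s\times s$ grid and at most $h$ further vertices that dominate it. This minor has diameter at most $3h$ and treewidth at least $s-1$.

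A graph of genus $g$ and diameter $D$ has treewidth $O((g+1)D)$ [E]. Hence $s$ is bounded in terms of $h$. Graphs excluding a fixed grid minor have bounded treewidth [RS], so $Y$ has bounded treewidth.

*Step 3: restore the private vertices.* Take a tree decomposition of $Y$ of bounded width. In every bag, replace each small hub by its $T'$-neighbours. Then, simultaneously for all vortices, add $B_i$ to every bag containing $x_i$.

The bags containing any given vertex remain connected. Indeed, the indices $i$ for which it belongs to $B_i$ form an interval, and the corresponding $x_i$ form a path in $Y$. If the vertex is itself some $x_j$, this interval contains $j$. Bag sizes grow by a bounded factor.

Each $B_i$ now lies in a bag, so we can attach the rest of the tree decomposition of each vortex. Each private component of $T$ at a small hub has all its $T$-neighbours in one bag, so it can be attached in a new bag of size at most $h+3$. The resulting decomposition covers $T$. ∎

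**Proposition 8.** Fix $h$. For each $m\ge2$ there is a set of $m^{O(1)}$ seeds with the following property. Given an oriented $h$-piece of size at most $m$ and a seed $\sigma$, one can compute in logspace a polynomially bounded weight function $w_\sigma$. For every cost $c$, all but a $1/m$ fraction of the seeds give a unique $w_\sigma$-minimizer among the minimum-cost matchings.

*Proof.* Let $w_\sigma=(\omega,u_\sigma)$, with $u_\sigma$ from Theorem 3. By Lemma 5, the matchings minimizing $(c,\omega)$ are those of a balanced subgraph $T$ that cover a set $U$. Neither $T$ nor $U$ depends on $\sigma$. Apply Lemma 7 and Theorem 3. ∎

Costs $\pm1$ select the maximum matchings of any subgraph. Subtracting a large constant from $c$ selects the minimum-cost perfect matchings, if any exist. By Lemma 4 and lifting, matching is therefore in SPL for $h$-pieces.

## 5. Proof of Theorem 1

Here $n$ is the input length, and constants may depend on $h$.

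### 5.1 A hierarchy of pieces

Assign each edge of $G$ to one bag containing its ends. For a subtree $X$ of the decomposition tree, define:

- $\partial X$, the union of the adhesion sets of the tree edges leaving $X$;
- $I_X$, the remaining vertices in its bags;
- $E_X$, the edges assigned to its bags.

Vertices of $I_X$ occur in no bag outside $X$. The *pattern* of $X$ is
$$\pi_X=\{S\subseteq\partial X:\ \text{some matching in }E_X\text{ covers exactly }I_X\cup S\}.$$

Define *clusters* recursively, starting from the whole tree. If at most two tree edges leave a cluster $X$, let $z$ be its first centroid. If three leave, let $z$ be the median of their endpoints in $X$. The *children* of $X$ are the components of $X-z$.

A centroid split halves the size and leaves at most three outgoing edges per child. A median split leaves at most two. Hence $|\partial X|\le3h$, and the hierarchy has depth $O(\log n)$. A cluster is described by its outgoing edges and one of its nodes, so the hierarchy is logspace computable.

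We replace children by constant-size mimicking networks, as in [EV]. The *shape* of a cluster $Y$ records the numbers of left and right vertices in $\partial Y$, and the difference between these numbers in $I_Y$. If that difference exceeds $|\partial Y|$ in absolute value, $G$ has no perfect matching and we stop. So only finitely many shapes remain.

For each shape, and each pattern realized by some bipartite graph of that shape, hardwire one such graph, called a *network*. Subdivide twice any edge joining two terminals. Add isolated edges so that networks of the same shape have the same vertex set. Neither operation changes the shape or pattern.

For a cluster $X$ split at $z$, and for $S\subseteq\partial X$, define a multigraph $J(X,S)$ as follows.

1. Start with $V_z$ and the edges assigned to $z$.
2. For each child $Y$, add all networks of its shape, on the terminals $\partial Y$ and one common set of new vertices. Label the edges of the network for pattern $\pi$ by $(Y,\pi)$.
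3. Delete $\partial X\setminus S$.

An edge is *active* if it is unlabelled or its label is $(Y,\pi_Y)$. By the definition of patterns,
$$S\in\pi_X\iff\text{the active subgraph of }J(X,S)\text{ has a perfect matching}.\tag{4}$$
The active subgraph is simple. The multigraph $J(X,S)$ is logspace computable, although we do not yet know which edges are active.

Its underlying simple graph is an $O(1)$-piece. To see this, note that at most four children contain the parent of $z$ or an endpoint of a tree edge leaving $X$. Add all vertices of their networks to the apex set $A_z$. For every other child $Y$, the set $\partial Y$ is the adhesion set between $z$ and one of its children in the decomposition tree. Apart from apices, its networks therefore attach at one small hub or at one vortex bag.

From now on replace $J(X,S)$ by its oriented 2-lift, with labels inherited. Statement (4) remains true.

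Take a polynomially bounded $m$ larger than the number of pairs $(X,S)$ and the sizes of all these pieces. By Proposition 8 and a union bound, there is a seed $\sigma$ for which every active subgraph has a unique $w_\sigma$-minimum maximum matching. Call such a seed *successful*. One seed can serve all pairs because the active subgraphs do not depend on it.

### 5.2 Gadgets

Weights now lie in $\mathbb Z^3$, ordered lexicographically. We call the first coordinate the *cost*.

A *gadget* is a weighted bipartite multigraph $Q$ with a left terminal $a$ and a right terminal $b$, such that both $Q$ and $Q-\{a,b\}$ have perfect matchings. Its *value* is the minimum weight of a perfect matching of $Q$, minus that of $Q-\{a,b\}$. It is *tidy* if both minima are attained uniquely.

Suppose we substitute a gadget for an edge. Its interior has equally many left and right vertices, so a perfect matching covers either both terminals or neither by gadget edges. Up to an additive constant, the gadget thus behaves as an edge whose weight is its value. Substituting tidy gadgets preserves uniqueness of optima.

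A three-edge path with weights $\alpha_1,\alpha_2,\alpha_3$ is a tidy gadget of value $\alpha_1-\alpha_2+\alpha_3$. Two parallel edges of distinct weights form a tidy gadget whose value is their minimum. So from tidy gadgets we can form tidy gadgets for sums and negatives of their values. We can also form one for
$$\max(0,\alpha)=-\min(0,-\alpha),\qquad\text{provided }\alpha\ne0.$$

Put $W_X=3(1+\text{depth of }X\text{ in the hierarchy})$.

**Lemma 9.** For each $(X,S)$ and each seed, one can construct in logspace a gadget $Q(X,S)$ with polynomially bounded weights, whose graph and costs do not depend on the seed. For a successful seed it is tidy, and its value has cost $1$ if $S\in\pi_X$ and cost $2-W_X$ otherwise.

*Proof.* We use induction from the bottom of the hierarchy, and analyse a successful seed.

*Literals.* Let $Y$ be a child of $X$, and let $\delta$ be the value of $Q(Y,S')$. Represent the statements $S'\in\pi_Y$ and $S'\notin\pi_Y$ by gadgets of values
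$$\max(0,-\delta)\qquad\text{and}\qquad\max\bigl(0,\ \delta+(W_Y-3,0,0)\bigr),$$
respectively. In each case the second argument has cost $-1$ if the statement is true, and cost $W_Y-2=W_X+1$ if it is false. Both gadgets are therefore tidy. A true statement has value exactly $(0,0,0)$, so the isolating weights inside it are invisible from outside. A false statement has a value of cost $W_X+1$.

*Edges.* Give each edge $e$ of $J(X,S)$ weight $(0,w_\sigma(e),0)$. If it has label $(Y,\pi)$, add to it the constantly many literals asserting that $\pi_Y=\pi$. An active edge keeps its value. An inactive edge has cost greater than $W:=W_X$.

*Slack edges.* If the sides have unequal sizes, pad the smaller with isolated vertices. This preserves (4). Number each side $1,\dots,r$. Add a left terminal $a$ numbered $0$ and a right terminal $b$ numbered $r+1$. Join every left vertex $i$ to every right vertex $j$ by a *slack edge*. Its weight is $(1,0,(i-j)^2)$ if it meets $a$ or $b$, and $(W,0,(i-j)^2)$ otherwise. This is $Q(X,S)$.

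An optimum never uses an inactive edge, because the parallel slack edge is cheaper. So it consists of an active matching of some size $r-d$, completed by slack edges. Without the terminals, the completion costs $dW$. With the terminals, the cheapest completion costs $1$ if $d=0$. If $d\ge1$ it costs $2+(d-1)W$, and the cheapest completions are exactly those avoiding $ab$.

In both cases the cost increases strictly with $d$, so the active matching is maximum. The second coordinate then determines it uniquely. The third coordinate is uniquely minimized by pairing the remaining vertices in increasing order, and this pairing avoids $ab$ when $d\ge1$. Thus the gadget is tidy. Its value has cost $1$ if $d=0$ and $2-W$ otherwise, as required by (4).

*Size and uniformity.* For each child $Y$, we used at most a constant number $C$ of copies of gadgets $Q(Y,\cdot)$. Each cluster therefore occurs at most $C^{O(\log n)}=n^{O(1)}$ times, and each occurrence contributes polynomially many edges. An occurrence is named by its cluster and one constant-size copy index per level. These names have $O(\log n)$ bits, and the graph and weights can be computed from them in logspace. ∎

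### 5.3 The algorithms

Apply Lemma 4(a) to $Q(X,S)$ and to $Q(X,S)-\{a,b\}$. Use the first coordinate as cost, and the last two coordinates, over all seeds, as the list. A successful seed breaks ties in both graphs. The two minimum costs differ by 1 exactly when $S\in\pi_X$. Thus all patterns are computable in $\mathrm{FL}^{\mathrm{SPL}}$.

**Existence.** Test whether $\emptyset$ belongs to the pattern of the whole tree.

**Uniqueness.** The decomposition remains valid for $G-e$. The graph $G$ has a unique perfect matching exactly when it has one and there are $|V(G)|/2$ edges $e$ for which $G-e$ has none.

**Search.** Since patterns are computable, so is the active subgraph of $J(X,S)$. If $S\in\pi_X$, Section 4 finds a definite perfect matching of it, from which we obtain one of the unlifted active subgraph. This selects some edges assigned to the splitting node. For each child $Y$, it also selects a set $S_Y\in\pi_Y$, namely the terminals covered by the network's edges.

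Starting from the whole tree with $S=\emptyset$, these choices recursively define a perfect matching of $G$. To decide whether it contains an edge $e$, follow the chain of clusters containing the bag assigned to $e$. Only the current pair $(X,S)$ needs to be stored. This is an $\mathrm{FL}^{\mathrm{SPL}}$ computation, and Theorem 1 follows. ∎

## 6. Proof of Theorem 2

We use the girth argument of [FGT]. After the area weights have been applied, so few branch vertices remain that each round can multiply the girth by $\sqrt{\log n}$.

Pass to the oriented 2-lift. Its Euler genus is at most $d=\lceil2(\log n)^\beta\rceil$. Let its edges be $e_1,\dots,e_m$, and assume $n$ is large. Choose a prime $p$ with $mn^2<p\le2mn^2$. For $\alpha\in\mathbb F_p$, put $v_\alpha(e_i)=\alpha^i\bmod p$.

The alternating weight of a cycle is, modulo $p$, a nonzero polynomial in $\alpha$ of degree at most $m$. So for any $n^2$ cycles, some $v_\alpha$ is nonzero on all of them.

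Our list consists of all tuples $(\omega,v_{\alpha_0},\dots,v_{\alpha_r})$, where $\omega$ comes from Lemma 6 and $r=2\beta+2$. It has polynomial size and polynomial weights. We show that it breaks ties for every cost $c$.

Suppose a perfect matching exists. Let $T$ be the union of the perfect matchings minimizing $(c,\omega)$. Lemma 5 applies, with the constant weight $-1$ placed first. By Lemma 6, $T$ has cycle rank at most $d$.

In the 2-core of $T$, mark all vertices of degree at least 3, and one vertex in each component that is a cycle. There are at most $2d$ marks, and they cut the core into at most $3d$ *threads*. Measure the length of a cycle in threads.

There are at most $(3d+1)^2\le n^2$ cycles of length at most 2. Choose $v_{\alpha_0}$ nonzero on all of them. By Lemma 5, none survives in the union of the optimal matchings once this weight is appended.

Now suppose the current union has no cycle of length at most $\ell$, where $\ell\ge2$ is even. Put
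$$\kappa=\left\lfloor\frac{\log n}{\log(2d+1)}\right\rfloor\ge\sqrt{\log n}.$$
Two marks are joined by at most one path of length at most $\ell/2$. A cycle of length at most $\kappa\ell$ splits into at most $2\kappa$ such paths, so it is determined by a sequence of at most $2\kappa$ marks. There are therefore at most $(2d+1)^{2\kappa}\le n^2$ such cycles, and one more weight $v_\alpha$ removes them all.

After $r$ such rounds, no cycle of length at most $2\kappa^r$ remains. Since $2\kappa^r\ge2(\log n)^{\beta+1}\ge3d$, the union is a forest, and the optimal perfect matching is unique.

Lemma 4 now gives existence and search for the lift, and hence for $G$. Uniqueness follows by deleting edges, as in Section 5.3. ∎
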